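# Moderate deviations without linear response: gapped ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sums of local observables over $N$ lattice sites, a spectral gap is known to give normal approximation and exponential concentration. The Moderate Deviations Principle (MDP) is derived here from the gap alone, in every dimension, up to $N^{1/6}$ standard deviations, logarithms aside. A hierarchical example shows that the exponent $1/6$ is optimal in every dimension $d\ge2$. The worst possible tail beyond this range is found as well.

**Contents**

1. Introduction, and three theorems formulated
2. Local bounds
3. Gaussian bound based on Lemmas 2.4, 2.5
4. Upper bounds based on Sect. 3
5. Lower bound based on Sect. 4
6. Hierarchical bounds on a tree
7. Example based on Sect. 6

## 1 Introduction, and three theorems formulated

Tsirelson [T] deduces the MDP for splittable random fields from "linear response", that is, from quadratic asymptotics of $\log\mathbb E\,e^{\lambda S}$. Splittability requires couplings across hyperplanes, recursively in the dimension. In statistical mechanics, classical or quantum, weak dependence is more often expressed by a spectral gap. We determine, up to logarithms, what a gap says about deviations.

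Let each site of a set $\Lambda\subset\mathbb Z^d$, finite or not, carry the algebra of $q\times q$ matrices. Elements of finite tensor products of these algebras are called *local operators*. They act on a Hilbert space through a unital $*$-representation.

**1.1 Definition.** A *gapped system* of range $r$ and gap $\gamma>0$ consists of Hermitian operators $h_y$ ($y\in\Lambda$) of norm $\le1$, supported within distance $r$ of $y$, a self-adjoint operator $H$, and a unit vector $\Omega$, such that

(a) every local operator $A$ preserves the domain of $H$, and $[H,A]=\sum_y[h_y,A]$;

(b) $H\Omega=0$, and $H\ge\gamma$ on the orthogonal complement of $\Omega$.

This covers unique gapped ground states of finite systems (subtract the ground energy from $\sum h_y$), and gapped ground states of infinite systems in their GNS representations. Nothing is assumed about subsystems, frustration or translation invariance.

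We write $\langle A\rangle=\langle\Omega,A\Omega\rangle$. A Hermitian operator $A$ is treated as a random variable, $\mathbb P(A\in E)=\|\mathbf 1_E(A)\Omega\|^2$. Let $B\subset\Lambda$ consist of $N\ge3$ sites. For $y\in B$ let $X_y$ be Hermitian, of norm $\le1$, and supported within distance $r$ of $y$. These operators need not commute. Put
$$S=\sum_{y\in B}\bigl(X_y-\langle X_y\rangle\bigr),\qquad V=\langle S^2\rangle .\tag{1.2}$$

**1.3 Theorem** (*moderate deviations*). There is $\kappa=\kappa(d)$ such that for all $r,\gamma,v>0$,
$$\lim_{\substack{c\to\infty\\ cN^{-1/6}\log^\kappa N\to0}}\frac1{c^2}\log\mathbb P\bigl(S\ge c\sqrt V\bigr)=-\frac12 ,$$
uniformly over gapped systems of range $r$ and gap $\gamma$, and sums (1.2) with $V\ge vN$.

**1.4 Theorem** (*all deviations*). There are $\kappa=\kappa(d)$ and $C=C(d,r,\gamma)$ such that every sum (1.2) in a gapped system satisfies, for all $x>0$,
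$$\mathbb P(|S|\ge x)\le C\exp\Bigl(-\frac1C\min\Bigl(\frac{x^2}N,\ \frac{\sqrt x}{\log^\kappa N}\Bigr)\Bigr).$$

The two expressions in the minimum meet near $x=N^{2/3}$, that is, at $N^{1/6}$ standard deviations. The second one is really needed.

**1.5 Theorem** (*sharpness*). Let $d\ge2$. There is $C=C(d)$ with the following property. For every cube $B$ of $N$ sites and every $x\in[C,N/C]$ there are a gapped system on $B$, with $q=6$, $r=1$, $\gamma=1/6$, and one-site operators $X_y$, such that $V\ge N/4$ and
$$\mathbb P(S\ge x)\ge\exp\bigl(-\sqrt x\,\log^Cx\bigr).$$

**1.6 Corollary.** Let $d\ge2$, and let $C$ be as in 1.5. Each of the following happens along a sequence of gapped systems with fixed $q,r,\gamma$ and $V\ge N/4$.

(a) The MDP fails: $c^{-2}\log\mathbb P(S\ge c\sqrt V)\to0$ for $c=N^{1/6}\log^CN$.

(b) A macroscopic deviation has probability $\mathbb P(S\ge N/C)=\exp(-N^{1/2+o(1)})$.

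(c) Linear response fails: $(\lambda^2N)^{-1}\log\langle e^{\lambda S}\rangle\to\infty$ whenever $\lambda\to0$ and $\lambda\ge N^{-1/2}\log^{C+1}N$.

Classical random fields are included in 1.3 and 1.4. Below, $\mathbb E_y$ is the conditional expectation given all spins except the one at $y$.

**1.7 Corollary** (*Gibbs fields*). Let $\mu$ be a stationary Gibbs measure on $\{1,\dots,q\}^{\mathbb Z^d}$ for a translation invariant, finite-valued interaction of finite range. Assume the Poincaré inequality $\gamma\operatorname{Var}f\le\sum_y\mathbb E(f-\mathbb E_yf)^2$ for local functions $f$. Let $X_y$ be the translates of a centered local function. Then $\sigma^2=\sum_y\mathbb E X_0X_y$ converges, and if $\sigma\neq0$,
$$\frac1{c^2}\log\mu\Bigl(\sum_{y\in B}X_y\ge c\sigma\sqrt N\Bigr)\to-\frac12$$
when all sides of the box $B$ tend to infinity, $c\to\infty$, and $cN^{-1/6}\log^\kappa N\to0$.

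Neither uniqueness of the Gibbs measure nor any control of boundary conditions is assumed here.

*Earlier work.* For gapped ground states, Kuwahara, Arad, Amico and Vedral [KAAV] proved the tail bound $\exp(-\mathrm{const}\cdot x/\sqrt N)$. Up to logarithms, Theorem 1.4 improves it throughout $\sqrt N\ll x\ll N$, and 1.6(b) shows that it is optimal for $x$ of order $N$. Gaussian bounds are known for special states, such as injective matrix product states and outputs of shallow circuits [AM]. Exponential decay of correlations gives a Berry–Esseen theorem [C]. It also gives concentration [A] and, by cumulants, moderate deviations (compare [DE], [F]), but with exponents that deteriorate as $d$ grows.

Closest to Theorem 1.5 is Kuwahara's counterexample to the Rényi area law [K]. Its parameters can be chosen so that a macroscopically different sector has weight at least $\exp(-\mathrm{const}\cdot N^{3/4})$. The way of creating a gap in Sect. 7, by a single well at a root, appears there. The exponent $1/2$ comes from the tree of Sect. 6.

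Several standard tools are used: filtering in time [HK], [NS], Davies's exponential weights [D], a Schrieffer–Wolff rotation, an Agmon-type estimate, and the proof of Hardy's uncertainty principle [H].

The powers of the logarithms are not optimized. The systems of Theorem 1.5 are not translation invariant, and sharpness is not claimed for translation invariant systems, for Gibbs fields, or for $d=1$.

Theorem 1.4 is proved in Sect. 4, statements 1.3 and 1.7 in Sect. 5, and 1.5, 1.6 in Sect. 7.

## 2 Local bounds

In Sects. 2–5, $C$ is a constant depending on $d,r,\gamma$, and $L$ is a quantity of the form $C\log^kN$ with $k$ depending on $d$ only. Both may change from one occurrence to the next. An $L$ in a conclusion may depend on those in the hypotheses, and "$\lambda\le1/L$" refers to a sufficiently large $L$. We assume that $N$ is large. For operators, $O(\cdot)$ refers to the norm.

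An operator is *tame at $y$* if it is supported within distance $L$ of $y$ and has norm $\le L$. A *tame sum* is $W=\sum_{y\in B}w_y$ with $w_y$ tame at $y$. It is called *Hermitian*, or *centered*, if all $w_y$ are so. It is *null* if it is Hermitian and $\|w_y\Omega\|\le LN^{-10}$ for all $y$.

If $W,W'$ are tame sums, so are $[W,W']=\sum[w_y,W']$ and $[W,H]=\sum[w_y,H]$. In a term of a $k$-fold nested commutator the support has at most $kL$ sites, so it meets at most $kL$ terms of the next factor. Therefore, for $k\ge1$,
$$\|\operatorname{ad}_W^kA\|\le k!\,L^kN\quad\text{if $A$ is a tame sum or $A=H$},\tag{2.1}$$
$$\|H^kw\Omega\|\le\|\operatorname{ad}_H^kw\|\le k!\,L^k\|w\|\quad\text{if $w$ has support of diameter $\le L$}.\tag{2.2}$$
By (2.1), for $|\lambda|\le1/L$ and fixed $m\ge1$, the terms with $k\ge m$ in
$$e^{\lambda W}Ae^{-\lambda W}=\sum_k\frac{\lambda^k}{k!}\operatorname{ad}^k_WA$$
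add up to $O(|\lambda|^mLN)$.

For a centered Hermitian tame sum the gap gives
$$\gamma\langle W^2\rangle\le\langle W\Omega,HW\Omega\rangle=-\tfrac12\langle[W,[W,H]]\rangle\le LN .\tag{2.3}$$
For $W=S$ the same argument gives $V\le CN$.

We put $T=40\gamma^{-1}\log N$ and may assume $T\ge2$.

**2.4 Lemma.** Let $w$ be tame at $y$, not necessarily Hermitian, and let $0\le u\le T$. There is a Hermitian operator $w^{[u]}$, tame at $y$ and continuous in $(u,w)$, such that the vector
$$\zeta=w^{[u]}\Omega-e^{-uH}(w-\langle w\rangle)\Omega$$
satisfies $\|\zeta\|+\|H\zeta\|\le LN^{-10}$.

*Proof.* Let $g(E)=e^{-uE}/(1+e^{-T(E-\gamma/2)})$. For $|\operatorname{Im}E|\le1/T$ the exponential in the denominator has positive real part. Hence
$$|g(E)|\le\min\bigl(e^{-u\operatorname{Re}E},\ e^{(T-u)\operatorname{Re}E-T\gamma/2}\bigr)\le1$$
in this strip. Shifting the contour we get
$$\frac{g(E)}{1+E^2}=\int k(t)e^{itE}\,dt,\qquad |k(t)|\le Ce^{-|t|/T}.$$
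On the real axis, $|g(E)|\le N^{-20}$ for $E\le0$, and $|g(E)-e^{-uE}|\le N^{-20}$ for $E\ge\gamma$.

Put $w'=w+[H,[H,w]]$ and $b=\int k(t)e^{itH}w'e^{-itH}dt$. Then $b\Omega=g(H)w\Omega$ and $b^*\Omega=g(-H)w^*\Omega$. So $(b+b^*)\Omega$ is within $LN^{-20}$ of $e^{-uH}(w-\langle w\rangle)\Omega$.

It remains to localize $b$. Let $H_Y=\sum_{z\in Y}h_z$ for finite $Y$. The Lieb–Robinson bound [NS] says that
$$\|[e^{itH_Y}Ae^{-itH_Y},A']\|\le C\|A\|\|A'\|\,|Z|\,e^{C|t|-\operatorname{dist}(Z,Z')}$$
for $A,A'$ supported in $Z,Z'$. Restrict the integral defining $b$ to $|t|\le20T\log N$. Replace $H$ in the exponentials by $H_Y$, where $Y$ is a ball around $y$ of large radius $L$. By Duhamel's formula and 1.1(a), this changes $b$ by $O(LN^{-20})$.

Let $w^{[u]}$ be the resulting operator plus its adjoint. Then $\|\zeta\|\le LN^{-20}$. Also $\|H^2\zeta\|\le L$ by (2.2), and $\|H\zeta\|^2\le\|\zeta\|\|H^2\zeta\|$. ∎

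For a tame sum, $W^{[u]}$ is defined term by term.

**2.5 Lemma.** Let $0<\lambda\le1/L$. Let $G(s)$, $0\le s\le T$, be continuously differentiable, with $G/\lambda$ and $G'/\lambda$ Hermitian tame sums. Let $\tau\in\{0,1\}$ and $\psi(s)=e^{G(s)}e^{-\tau(T-s)H}\varphi$, where $\varphi$ is in the domain of $H$. Then
$$\frac12\frac d{ds}\|\psi\|^2=\Bigl\langle\psi,\Bigl(G'+\tau H+\frac\tau2[G,[G,H]]\Bigr)\psi\Bigr\rangle+O(\lambda^3LN)\|\psi\|^2 .$$

*Proof.* We have
$$\psi'=\Bigl(\int_0^1e^{uG}G'e^{-uG}du+\tau e^GHe^{-G}\Bigr)\psi .$$
Expand by (2.1). The commutators $[G,G']$ and $[G,H]$ are anti-Hermitian, so they do not contribute to $\operatorname{Re}\langle\psi,\psi'\rangle$. ∎

## 3 Gaussian bound based on Lemmas 2.4, 2.5

By 1.6(c), no Gaussian bound on $\|e^{\lambda S}\Omega\|$ is available. Instead, $S$ can be exchanged for a null sum, at exactly the Gaussian cost.

**3.1 Proposition.** Let $W$ be a centered Hermitian tame sum, and $0<\lambda\le1/L$. There is a null sum $D$ such that for all $\varphi$ in the domain of $H$,
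$$\|e^{\lambda W}e^{-TH}\varphi\|\le2\exp\bigl(\lambda^2\langle W^2\rangle+\lambda^3LN\bigr)\,\|e^{\lambda D}\varphi\| .$$

*Proof.* For $0\le s\le T$ define Hermitian tame sums
$$Y_s=(iW)^{[s]},\qquad W_s=W-\int_0^si[Y_u,H]\,du .$$
Below, $\approx$ means that the equality holds for each term of the sum, with error at most $LN^{-10}$. By Lemma 2.4,
$$i[Y_u,H]\Omega=-iHY_u\Omega\approx He^{-uH}W\Omega,\qquad\text{whence}\qquad W_s\Omega\approx e^{-sH}W\Omega .$$
In particular, $W_T$ is null. Further, define
$$M_s=\tfrac12[Y_s,[Y_s,H]]+\tfrac12[W_s,[W_s,H]],\qquad Z_s=\int_0^T(iM_s)^{[u]}du,$$
$$D_s=M_s-\langle M_s\rangle-i[Z_s,H].$$
Since $i[Z_s,H]\Omega\approx(1-e^{-TH})(M_s-\langle M_s\rangle)\Omega$, the sum $D_s$ is null. Also,
$$\langle M_s\rangle=-\langle Y_s\Omega,HY_s\Omega\rangle-\langle W_s\Omega,HW_s\Omega\rangle=-2\langle W\Omega,He^{-2sH}W\Omega\rangle+O(LN^{-8}),$$
and therefore
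$$\int_0^T\langle M_s\rangle\,ds\ge-\langle W^2\rangle-LN^{-8}.\tag{3.2}$$

We take $G(s)=\lambda W_s-\lambda^2\int_0^sD_u\,du$. Then $G(0)=\lambda W$ and $G(T)=\lambda D$ with $D$ null. Put $A=\lambda Y_s-\lambda^2Z_s$. Up to errors $O(\lambda^3LN)$,
$$\begin{aligned}G'+H+\tfrac12[G,[G,H]]&=H-i\lambda[Y_s,H]-\lambda^2D_s+\tfrac{\lambda^2}2[W_s,[W_s,H]]\\&=H-i\lambda[Y_s,H]+i\lambda^2[Z_s,H]-\tfrac{\lambda^2}2[Y_s,[Y_s,H]]+\lambda^2\langle M_s\rangle\\&=e^{-iA}He^{iA}+\lambda^2\langle M_s\rangle .\end{aligned}$$
The operator $e^{-iA}He^{iA}$ is nonnegative. So Lemma 2.5, with $\tau=1$, gives
$$\frac12\frac d{ds}\|\psi\|^2\ge\bigl(\lambda^2\langle M_s\rangle-\lambda^3LN\bigr)\|\psi\|^2 .$$
Integrate over $[0,T]$ and use (3.2). ∎

## 4 Upper bounds based on Sect. 3

The vector $D\Omega$ is only polynomially small, whereas we need much smaller probabilities. We majorize $D$ by an operator that controls its own double commutator with $H$. This step is responsible for the dimension-free exponent $1/2$.

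**4.1 Lemma.** For every null sum $D$ there is a Hermitian tame sum $\mathcal N\ge0$ such that
$$D\le\mathcal N,\qquad\|\mathcal N\Omega\|\le LN^{-9},\qquad-[\mathcal N,[\mathcal N,H]]\le L(\mathcal N+1).$$

*Proof.* We construct indexed families $\mathcal F_1,\mathcal F_2,\dots$ of nonnegative operators. Each member has a designated support, and an *anchor* in $B$ that lies in this support.

If $D=\sum d_y$, then $\mathcal F_1$ consists of the operators $|d_y|$, anchored at $y$. For $n\ge2$, $\mathcal F_n$ consists of the operators
$$\bigl|\,[\phi,[\phi',H]]\,\bigr|,\qquad\phi\in\mathcal F_k,\ \phi'\in\mathcal F_{n-k},\ 1\le k<n .$$
Here we keep only the pairs for which the support of $\phi$ meets the $2r$-neighbourhood of the support of $\phi'$; the other commutators vanish. The new support is the union of these two sets, and the new anchor is that of $\phi$.

By induction, the largest diameter $\delta_n$ of a support in $\mathcal F_n$ satisfies $\delta_n+4r\le n(\delta_1+4r)$. We use only $n\le2m$, where $m=\lceil\log_2N\rceil$. So all diameters are bounded by a single $L$.

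Let $\|\phi\|_*=\|\phi\|+N^{10}\|\phi\Omega\|$. This norm is submultiplicative, and it does not change when a Hermitian $\phi$ is replaced by $|\phi|$. Moreover,
$$\|[\phi,H]\|_*\le L\|\phi\|_*\quad\text{for supports of diameter}\le L .$$
Indeed, take $k=\lceil10\log N\rceil$ in (2.2) and split the spectrum of $H$ at $E=ekL$. This gives $\|H\phi\Omega\|\le E\|\phi\Omega\|+Ee^{-k}\|\phi\|$.

Let $a_n$ be the maximum over $y$ of the sum of $\|\phi\|_*$ over all $\phi\in\mathcal F_n$ anchored at $y$. For a given $\phi$, the relevant $\phi'$ have at most $L$ possible anchors. Hence there is $L_1$, of the form $L$, such that
$$a_1\le L_1,\qquad a_n\le L_1\sum_{k=1}^{n-1}a_ka_{n-k}\quad(2\le n\le2m).$$
Comparison with the Catalan numbers gives $a_n\le4^{n-1}L_1^{2n-1}$. Thus $\theta^{n-1}a_n\le2^{1-n}L_1$ for $\theta=1/(8L_1^2)$.

Let $\Phi_n$ be the sum of all members of $\mathcal F_n$, and $\mathcal N=\sum_{n\le m}\theta^{n-1}\Phi_n$. Grouping by anchors, we see that $\mathcal N$ is a tame sum and $\|\mathcal N\Omega\|\le2L_1N^{-9}$. Clearly $D\le\Phi_1\le\mathcal N$. Each $[\phi,[\phi',H]]$ is Hermitian, so
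$$-[\mathcal N,[\mathcal N,H]]\le\sum_{n=2}^{2m}\theta^{n-2}\Phi_n\le\frac1\theta\Bigl(\mathcal N+NL_1\sum_{n>m}2^{1-n}\Bigr)\le L(\mathcal N+1).\qquad∎$$

**4.2 Lemma.** For this $\mathcal N$ and all $K\ge\sqrt N$, $\ \mathbb P(\mathcal N\ge K)\le C\exp(-\sqrt K/L)$.

*Proof.* Let $\mu=1/(L_2\sqrt K)$, where $L_2$ is a large $L$. Put
$$R=K(K+\mathcal N)^{-1},\qquad G=\mu K(1-R),\qquad\psi=e^G\Omega .$$
The resolvent identity gives $[G,A]=\mu R[\mathcal N,A]R$. Hence $\operatorname{ad}_G^kH=\mu^kR^k(\operatorname{ad}_{\mathcal N}^kH)R^k$.

Expand the real part of the equality $\langle\psi,e^GHe^{-G}\psi\rangle=0$. Only even $k$ contribute. For $k=2$ use Lemma 4.1 and $R^4(\mathcal N+1)\le K$. For $k\ge4$ use (2.1). If $L_2$ is large enough, we get
$$\langle\psi,H\psi\rangle\le(\mu^2KL+\mu^4NL)\|\psi\|^2\le\frac\gamma2\|\psi\|^2 .$$
By the gap, $\|\psi\|\le\sqrt2\langle\Omega,\psi\rangle$.

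On the other hand, $G\le\mathcal N$. Splitting the spectrum of $\mathcal N$ at $1$, we have $\langle\Omega,\psi\rangle\le e+\|\mathcal N\Omega\|\|\psi\|$. Consequently $\|\psi\|\le C$. Finally, $G\ge\mu K/2$ on the spectral subspace $\mathcal N\ge K$, and Markov's inequality applies. ∎

**4.3 Proposition.** Let $W$ be a centered Hermitian tame sum. For $0<\lambda\le1/L$, $K\ge\sqrt N$ and all $x$,
$$\mathbb P(W\ge x)^{1/2}\le2\exp\bigl(-\lambda(x-K)+\lambda^2\langle W^2\rangle+\lambda^3LN\bigr)+C\exp(-\sqrt K/L).$$

*Proof.* Take $D$ from 3.1 and $\mathcal N$ from 4.1. Let $\varphi=\mathbf 1_{[0,K)}(\mathcal N)\Omega$; it lies in the domain of $H$ by 1.1(a).

Apply Lemma 2.5 with $\tau=0$ to the linear path from $\lambda\mathcal N$ to $\lambda D$. Along this path $G'\le0$, so
$$\|e^{\lambda D}\varphi\|\le e^{\lambda^3LN}\|e^{\lambda\mathcal N}\varphi\|\le e^{\lambda^3LN+\lambda K}.$$
Since $\Omega=e^{-TH}\varphi+e^{-TH}(\Omega-\varphi)$,
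$$\|\mathbf 1_{[x,\infty)}(W)\Omega\|\le e^{-\lambda x}\|e^{\lambda W}e^{-TH}\varphi\|+\|\Omega-\varphi\| .$$
Now use 3.1 and 4.2. ∎

*Proof of Theorem 1.4.* Increasing $C$, we may assume that $N$ is large and $x\ge2\sqrt N$. Apply 4.3 to $\pm S$, with $K=x/2$ and $\lambda=\min\bigl(x/(C'N),1/L\bigr)$. Since $V\le CN$, for large $C'$ we have $\lambda^2V+\lambda^3LN\le\lambda x/4$. The first term in 4.3 is then at most $2e^{-\lambda x/4}$. ∎

## 5 Lower bound based on Sect. 4

*A digression on distributions.* The Gärtner–Ellis theorem is unavailable, for lack of linear response. Its place is taken by an asymptotic form of Hardy's uncertainty principle.

**5.1 Lemma.** Consider a sequence of real random variables $Z$ and numbers $c\to\infty$. Assume that, uniformly for $a$ in bounded subsets of $[0,\infty)$,

(i) $\mathbb P(|Z|\ge ac)\le\exp\bigl(-\frac12a^2c^2+o(c^2)\bigr)$;

(ii) $|\mathbb E\,e^{iacZ}|\le\exp\bigl(-\frac12a^2c^2+o(c^2)\bigr)$.

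Then $c^{-2}\log\mathbb P(Z\ge c)\to-\frac12$.

*Proof.* For fixed $A$, divide $[-A,A]$ into short intervals. From (i) alone we get, uniformly for bounded real $x$,
$$\mathbb E\bigl(e^{xcZ};\,|Z|\le Ac\bigr)\le\exp\bigl(\tfrac12x^2c^2+o(c^2)\bigr).\tag{5.2}$$
For $A>2$ consider the subharmonic function of $z=x+iy$,
$$u(z)=c^{-2}\log\bigl|\mathbb E\bigl(e^{zcZ};\,|Z|\le Ac\bigr)\bigr|-\tfrac12\operatorname{Re}z^2 .$$
We have $u(0)=o(1)$. In the disk $|z|\le A$, (5.2) gives $u(z)\le y^2/2+o(1)$, while (i) and (ii) give $u(iy)\le o(1)$.

Let $\alpha>0$ be small, and consider the sector $\alpha\le\arg z\le\pi/2$, $|z|\le A$. The subharmonic function $u-\frac12xy\tan\alpha$ is at most $o(1)$ on both radii, and at most $A^2/2+o(1)$ on the arc. Seen from a point with $|z|\le2$, the arc has harmonic measure $O(A^{-p})$, where $p=\pi/(\frac\pi2-\alpha)>2$. At such points, therefore,
$$u\le\tan\alpha+O(A^{2-p})+o(1).$$
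For $0\le\arg z\le\alpha$ and $|z|\le2$ we have $u\le2\alpha^2+o(1)$. The other quadrants are alike. So, given $\varepsilon>0$, we can choose $\alpha$ and then $A$ such that
$$u(z)\le\varepsilon+o(1)\quad\text{for }|z|\le2 .\tag{5.3}$$

The required upper bound is contained in (i). Suppose that the lower bound fails. Then, along a subsequence, $\mathbb P(Z\ge c)\le e^{-b^2c^2/2}$ for some $b=1+2\delta\in(1,2]$.

Repeat the proof of (5.2), using this bound for the intervals between $1$ and $b$. For $|x-1-\delta|\le\delta/2$, the coefficient $x^2/2$ is replaced by
$$\sup_{a\notin(1,b)}\bigl(xa-\tfrac12a^2\bigr)\le\tfrac12x^2-\tfrac18\delta^2 .$$
Hence $u\le-\delta^2/16+o(1)$ in the disk $|z-1-\delta|\le\delta/4$, whatever $A$ is. Choose $\varepsilon$ in (5.3) small in terms of $\delta$. Then the mean of $u$ over the circle $|z|=1+\delta$ has negative upper limit. But this mean is at least $u(0)=o(1)$, a contradiction. ∎

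*Back to gapped systems.* Consider a sequence of systems, sums $S$ with $V\ge vN$, and numbers $c\to\infty$, as in Theorem 1.3. Only finitely many quantities $L$ occur below. We choose $\kappa$ so large that $c^3L=o(\sqrt N)$ for all of them.

**5.4 Lemma.** Let $W$ be a sequence of centered Hermitian tame sums with $\langle W^2\rangle=(1+o(1))V$. Then $Z=W/\sqrt V$ satisfies 5.1(i), and hence (5.2).

*Proof.* By monotonicity it is enough to treat a fixed $a>0$. Apply 4.3 to $\pm W$ with
$$x=ac\sqrt V,\qquad\lambda=\frac x{2V},\qquad K=\delta c\sqrt N .$$
Here $\delta\to0$ so slowly that $K\ge\sqrt N$ and $\sqrt K/(Lc^2)\to\infty$. Both $\lambda K$ and $\lambda^3LN$ are $o(c^2)$, and $-\lambda x+\lambda^2V=-a^2c^2/4$. ∎

The characteristic function of $S$ is controlled by the tails of a conjugate observable.

**5.5 Lemma.** $Z=S/\sqrt V$ satisfies 5.1(ii).

*Proof.* Let $t=ac/\sqrt V$, where $a\in[0,A]$ may vary along the sequence. Let $Q$ be the sum $(iS)^{[0]}$, centered term by term. Then $\|Q\Omega-iS\Omega\|\le LN^{-9}$. So the Hermitian tame sum $M=[S,Q]/(2i)$ has mean $V+o(1)$.

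Put $Q_s=Q+2sM$. The mean of $Q_t$ is $2tV+o(1)$. By (2.3) applied to $M$, the variances of $Q$ and $Q_t$ are both $(1+o(1))V$.

For $0\le s\le t$ let $F(s)=e^{-tQ/2}e^{isS}e^{tQ_s/2}$. Then $F(0)=1$, and by (2.1),
$$F^{-1}F'=iS-\tfrac{it}2[Q,S]+tM+O(t^2LN)=iS+O(t^2LN).$$
As $iS$ is anti-Hermitian, $\|F(t)\|\le\exp(t^3LN)=1+o(1)$.

Let $\Omega_0$ and $\Omega_1$ be the projections of $\Omega$ onto the spectral subspaces $|Q|\le2Ac\sqrt V$ and $|Q_t-\langle Q_t\rangle|\le2Ac\sqrt V$. By Lemma 5.4, both are within $\exp(-A^2c^2+o(c^2))$ of $\Omega$. By (5.2),
$$\|e^{tQ/2}\Omega_0\|^2\le e^{t^2V/2+o(c^2)},\qquad\|e^{-tQ_t/2}\Omega_1\|^2\le e^{-2t^2V+t^2V/2+o(c^2)} .$$
Therefore
$$|\langle\Omega_0,e^{itS}\Omega_1\rangle|=|\langle e^{tQ/2}\Omega_0,\,F(t)e^{-tQ_t/2}\Omega_1\rangle|\le e^{-t^2V/2+o(c^2)} .$$
Since $t^2V=a^2c^2$, the claim follows. ∎

*Proof of Theorem 1.3.* By 5.4 and 5.5, Lemma 5.1 applies along every sequence as above. This gives the limit together with its uniformity. ∎

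*Proof of Corollary 1.7.* Take the Hilbert space $L^2(\mu)$ and $\Omega=1$. Let $p_y(k\mid\omega)$ be the conditional probability of spin $k$ at $y$. Let $\omega^{y,l}$ be the configuration $\omega$ with the spin at $y$ replaced by $l$. The formula
$$(e^y_{kl}f)(\omega)=\mathbf 1_{\{\omega_y=k\}}\sqrt{\frac{p_y(l\mid\omega)}{p_y(k\mid\omega)}}\;f(\omega^{y,l})$$
defines mutually commuting systems of matrix units. In this representation local functions act by multiplication. The operator $h_y=1-\mathbb E_y$ is a local projection, since $\mathbb E_y=\sum_{k,l}\sqrt{p_y(k\mid\cdot)\,p_y(l\mid\cdot)}\;e^y_{kl}$.

The operator $\sum h_y$ on local functions has a self-adjoint closure $H$ (see [Li], Chapters I and IV). Local operators preserve this core and have bounded commutators with $H$, whence 1.1(a). The Poincaré inequality gives 1.1(b).

Apply Lemma 2.4 with $N$ as a free parameter, and let $b=\frac12\bigl(X_0^{[0]}+i(iX_0)^{[0]}\bigr)$. Then $b\Omega$ and $b^*\Omega-X_0\Omega$ have norms $O(LN^{-10})$. For $|y|>L$ the operator $b$ commutes with $X_y$, so $\mathbb EX_0X_y=O(LN^{-10})$. Thus the covariances are summable, and $V/N\to\sigma^2$. Theorem 1.3 applies after rescaling $X_0$. ∎

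## 6 Hierarchical bounds on a tree

In Sects. 6 and 7 we assume $d\ge2$. The integer $n$ is large, and $C$ depends on $d$ only.

*A digression on halved boxes.* Let $a=100n$, and number the coordinate axes $0,\dots,d-1$. A box of level $0$ is a cube of side $2a$. A box of level $j+1$ consists of two boxes of level $j$, placed side by side along the axis $j\bmod d$. Fix a box of level $n$ centered at a lattice point, together with all its sub-boxes.

To each box of level $j$ we attach a *wire*. This is the lattice path along the axis $j\bmod d$, from the center of a face (excluded) to the center of the box (included). For $j<n$ we take the face whose center is the center of the parent box. For $j=n$ we take either face, and call its center the *root* $o$. A wire of level $0$ is then prolonged through all sites of a cube of $a^d$ sites. This cube has a corner at the center of the box and lies on the far side of it.

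So there are $2^{n-j}$ wires of level $j$, each of $\ell_j$ sites, where
$$\ell_0=a^d+a-1,\qquad\ell_j=a\,2^{\lfloor j/d\rfloor}\quad(j\ge1).$$
Each wire lies in the interior of its box. For $j\ge1$ it also lies in the hyperplane separating the two halves of the box, because $d\ge2$. Hence the wires are disjoint. Together with $o$ they form a rooted tree $\mathcal T$, contained in a cube of at most $C2^na^d$ sites.

The last site of a wire has two children if $j\ge1$, and none if $j=0$; in the latter case it is called a *leaf*. All other sites have one child. Writing $\ell_e$ for the length of a wire $e$, and using $d\ge2$ again, we have
$$\sum_e\ell_e^2\le(n+1)2^n\ell_0^2\le2^nn^C .\tag{6.1}$$

*Back to probability.* Let $\xi_y$, for $y\in\mathcal T\setminus\{o\}$, be independent Bernoulli variables, with joint distribution $\pi$. The mean $\rho_y$ equals $n/\ell_j$ on wires of level $j\ge1$, and $1/2$ on wires of level $0$. On every wire, $\rho\le1/2$ and $\rho\ell\ge n$.

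The *move at $y\neq o$* interchanges the two patterns
$$(\xi_y=1,\ \xi_z=0\text{ for all children }z)\quad\text{and}\quad(\xi_y=0,\ \xi_z=1\text{ for all children }z).$$
For a real function $f$ of $\xi$ put
$$\mathcal E_y(f)=\sum\min(\pi(\xi),\pi(\xi'))\,(f(\xi)-f(\xi'))^2,$$
the sum being over the unordered pairs related by this move. For a wire $e$ put $\mathcal E_e=\sum_{y\in e}\mathcal E_y$.

Let $\alpha_y=\xi_y/\rho_y$ and $\beta_y=(1-\xi_y)/(1-\rho_y)$. Let $\alpha_e,\beta_e$ be their averages over $y\in e$, and $g_e=\alpha_e-\beta_e$. Then
$$\alpha_e=1+(1-\rho)g_e,\qquad\beta_e=1-\rho g_e,\qquad\mathbb E\alpha_e^2\le1+\tfrac1n,\qquad\mathbb E\beta_e^2\le1+\tfrac1n .\tag{6.2}$$

**6.3 Lemma.** (a) If $y\in e$ and $F$ does not depend on the variables of $e$, then
$$|\mathbb Ef(\alpha_y-\alpha_e)F|+|\mathbb Ef(\beta_y-\beta_e)F|\le C\ell_e\|F\|_2\sqrt{\mathcal E_e(f)} .$$

(b) Let $y_1,y_2$ be the first sites of sibling wires $e_1,e_2$ of length $\ell$. If $|F|\le2$ and $F$ does not depend on the variables of these wires, then
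$$|\mathbb Ef(\alpha_{y_1}\alpha_{y_2}-\alpha_{e_1}\alpha_{e_2})F|\le Cn\ell\sqrt{\mathcal E_{e_1}(f)+\mathcal E_{e_2}(f)} .$$

*Proof.* For consecutive sites $y,y'$ of a wire, the move at $y$ exchanges $\xi_y$ and $\xi_{y'}$, and preserves $\pi$. Denote its result by $\xi'$, and let $\Delta_y=\xi_y(1-\xi_{y'})(f(\xi)-f(\xi'))$. Then $\mathbb E\Delta_y^2=\mathcal E_y(f)$. For $F$ not depending on $\xi_y,\xi_{y'}$,
$$\mathbb Ef(\xi_y-\xi_{y'})F=\mathbb E\,\Delta_y\xi_yF .\tag{6.4}$$

(a) The modulus of (6.4) is at most $\sqrt{\rho\,\mathcal E_y}\,\|F\|_2$. Divide by $\rho$, or by $1-\rho\ge\rho$, and sum along the wire. The result is at most $\sqrt{\ell_e/\rho}\,\sqrt{\mathcal E_e}\,\|F\|_2$, and $\ell_e/\rho\le\ell_e^2$.

(b) Consider $\Phi(y,z)=\mathbb Ef\alpha_y\alpha_zF$ on the $\ell\times\ell$ grid $e_1\times e_2$. For fixed $y$, the Gram matrix of the functions $\xi_y\alpha_z$, $z\in e_2$, has norm at most $\rho(\ell+1/\rho)\le2\rho\ell$. By (6.4),
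$$\sum_z|\Phi(y,z)-\Phi(y',z)|^2\le\rho^{-2}\cdot2\rho\ell\cdot4\mathcal E_y\le8\ell^2\mathcal E_y .$$
The same holds in the other direction. So the Dirichlet energy of $\Phi$ on the grid is at most $8\ell^2(\mathcal E_{e_1}+\mathcal E_{e_2})$.

Take nested squares with corner $(y_1,y_2)$ and sides $1,2,4,\dots,\ell$. By the Poincaré inequality for a square, the means of $\Phi$ over two consecutive squares differ by at most $C$ times the square root of this energy. There are at most $Cn$ squares. ∎

If a wire $e$ has child wires $e_1,e_2$, we put
$$R_e(f)=C_0n(\ell_e+\ell_{e_1})\sqrt{\mathcal E_e(f)+\mathcal E_{e_1}(f)+\mathcal E_{e_2}(f)},$$
where $C_0$ is a large constant. At level $0$ the terms with $e_1,e_2$ are omitted. The point of the next lemma is that each level loses only a factor $1+1/n$.

**6.5 Lemma.** For every wire $e$ of level $j$,
$$|\mathbb Efg_e|\le\Bigl(1+\frac1n\Bigr)^j\sum_{e'}R_{e'}(f),$$
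where $e'$ runs over $e$ and its descendants.

*Proof.* We use induction in $j$. Let $y$ be the last site of $e$. For $j=0$ the move at $y$ flips $\xi_y$. Hence $|\mathbb Ef(\alpha_y-\beta_y)|\le\sqrt{2\mathcal E_y}$, and 6.3(a) gives the claim.

Let $j\ge1$, and let $y_1,y_2$ be the children of $y$. Each of the two patterns of the move at $y$ has probability at least $C^{-1}(\ell_e+\ell_{e_1})^{-2}$. So
$$|\mathbb Ef(\alpha_y\beta_{y_1}\beta_{y_2}-\beta_y\alpha_{y_1}\alpha_{y_2})|\le C(\ell_e+\ell_{e_1})\sqrt{\mathcal E_y}.$$
In the first product, replace the three factors by their averages, one after another, using 6.3(a). In the second product, first replace $\alpha_{y_1}\alpha_{y_2}$ using 6.3(b), and then $\beta_y$ using 6.3(a). We obtain
$$|\mathbb Ef(\alpha_e\beta_{e_1}\beta_{e_2}-\beta_e\alpha_{e_1}\alpha_{e_2})|\le R_e(f).$$
Let $\rho$ be the density on the child wires. By (6.2),
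$$\alpha_e\beta_{e_1}\beta_{e_2}-\beta_e\alpha_{e_1}\alpha_{e_2}=g_e-g_{e_1}F_1-g_{e_2}F_2,$$
$$F_1=\rho\,\alpha_e\beta_{e_2}+(1-\rho)\beta_e\alpha_{e_2},\qquad F_2=\rho\,\alpha_e+(1-\rho)\beta_e .$$
Here $\|F_i\|_2\le1+1/n$, and $F_i$ does not depend on the variables of $e_i$ and its descendants.

Apply the induction hypothesis to $e_i$ with all the other variables fixed. Then multiply by $|F_i|$ and integrate over those variables, using the Cauchy–Schwarz inequality in each summand. This bounds $|\mathbb Efg_{e_i}F_i|$ by $(1+1/n)^j\sum R_{e'}(f)$, the sum being over $e_i$ and its descendants. Adding the three bounds completes the induction. ∎

Now we add a coordinate $h\in\{0,\dots,h_*\}$, where $h_*=\lfloor\ell_0/4\rfloor$. The *move at $o$* interchanges $(h,\ \xi_z=0)$ and $(h+1,\ \xi_z=1)$, where $z$ is the child of $o$. For a function $f(h,\xi)=f_h(\xi)$ put
$$\mathcal E(f)=\sum\min(\pi(\xi),\pi(\xi'))\,\bigl(f(h,\xi)-f(h',\xi')\bigr)^2,$$
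the sum being over the unordered pairs related by any move.

**6.6 Proposition.** $\ |\mathbb Ef_{h_*}-\mathbb Ef_0|\le2^{n/2}n^C\sqrt{\mathcal E(f)}$.

*Proof.* Let $e$ be the wire of level $n$. By 6.5, (6.1) and the Cauchy–Schwarz inequality,
$$|\mathbb Ef_hg_e|\le2^{n/2}n^C\sqrt{\mathcal E(f)}\quad\text{for every }h .$$
The move at $o$ gives $|\mathbb Ef_{h+1}\alpha_z-\mathbb Ef_h\beta_z|\le\sqrt{\ell_n\mathcal E(f)}$. By 6.3(a), we may replace $z$ by $e$ here at the cost $C\ell_n\sqrt{\mathcal E(f)}$, and $\ell_n\le a2^{n/2}$.

Now (6.2) yields $|\mathbb Ef_{h+1}-\mathbb Ef_h|\le2^{n/2}n^C\sqrt{\mathcal E(f)}$. Sum over $h$, noting that $h_*\le n^C$. ∎

## 7 Example based on Sect. 6

*Heights.* A function $\eta:\mathcal T\to\{0,1,2,\dots\}$ is *admissible* if it vanishes at the leaves and drops by $0$ or $1$ from each parent to its child. Given $h\ge0$ and $\xi$, define
$$\eta_{h,\xi}(y)=\Bigl(h-\sum_z\xi_z\Bigr)^+,$$
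where $z$ runs over the path from $o$ (excluded) to $y$ (included).

For admissible $\eta$ let $m(\eta)$ be the $\pi$-probability that $\eta_{\eta(o),\xi}=\eta$. It is a product over the sites $y$ whose parent has positive height. The factor is $\rho_y$ if the drop at $y$ is $1$, and $1-\rho_y$ otherwise.

If $\eta_{h,\xi}$ is admissible, then $h$ is at most the sum of $\xi$ along the path to a fixed leaf. Therefore
$$\sum_\eta m(\eta)\le1+n^2+\ell_0\le n^C .\tag{7.1}$$

*The Hamiltonian.* Each site of $\mathcal T$ gets three basis states: "off", $0$ and $1$. The last two are called "on". An admissible $\eta$ is encoded as follows. A site of height zero is off. Any other site shows its drop, and the root, if on, shows $0$. The encoding is injective, since heights can be recovered starting from the leaves. The *vacuum* $\eta=0$ has all sites off; we denote its basis vector by $\Omega_{\rm vac}$.

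For each site $y$ other than a leaf we introduce two local replacements $p\leftrightarrow p'$.

* (I) In $p$, the site $y$ and its children are off, and the parent of $y$, if any, is on. The pattern $p'$ is the same, except that $y$ shows $0$.
* (II) In $p$, the site $y$ shows $1$ and its children show $0$. In $p'$, the site $y$ shows $0$ and its children show $1$. If $y=o$, it shows $0$ in both patterns.

These replacements preserve admissibility in both directions. They connect exactly the admissible pairs $\eta,\ \eta'=\eta+\mathbf 1_y$, which we call *edges*. Type (I) occurs when $\eta(y)=0$, and type (II) otherwise. The resulting graph is connected: if $\eta\neq0$, a deepest site of maximal height can be lowered.

The ratio $k=m(\eta')/m(\eta)$ depends only on $y$ and the type. For types (I) and (II) it equals, respectively,
$$\frac{1-\rho_y}{\rho_y}\prod_z\rho_z\qquad\text{and}\qquad\frac{1-\rho_y}{\rho_y}\prod_z\frac{\rho_z}{1-\rho_z}.$$
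Here $z$ runs over the children of $y$, and the first fraction is omitted for $y=o$.

To each replacement we assign the orthogonal projection onto $\sqrt k\,|p\rangle-|p'\rangle$, acting on the sites involved. In type (I) this is a projection on $y$ and its children, tensored with the projection "parent on" if $y\neq o$. Let $H_0$ be the sum of all these projections, and
$$H_{\mathcal T}=H_0+U,\qquad U=\mathbf 1\{o\text{ on}\}+\sum_{y\ne o}\mathbf 1\{y\text{ on, its parent off}\}.$$

**7.2 Lemma.** The ground state $\Omega$ of $H_{\mathcal T}$ is unique, and the gap is at least $2/3$. Moreover, $\Omega=\sum_\eta u(\eta)\sqrt{m(\eta)}\,|\eta\rangle$, summed over admissible $\eta$, where $u>0$, $u(0)^2\ge2/3$, and
$$\sum_{\rm edges}\min(m(\eta),m(\eta'))\,\log^2\frac{u(\eta')}{u(\eta)}\le n^C .$$

*Proof.* We have $U\ge1$ on every basis vector other than the vacuum; consider an on site nearest to the root. On admissible vectors other than the vacuum, $U=1$. Hence
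$$H_{\mathcal T}\ge1-|\Omega_{\rm vac}\rangle\langle\Omega_{\rm vac}| ,$$
and the second eigenvalue is at least $1$.

Only one replacement applies to the vacuum, namely (I) at $o$, and it has $k\le1/2$. So the ground energy satisfies $0\le E_0\le k/(1+k)\le1/3$. This gives uniqueness, the gap, and $|\langle\Omega_{\rm vac},\Omega\rangle|^2\ge2/3$.

The span of the admissible vectors is invariant and contains $\Omega_{\rm vac}$, so it contains $\Omega$. By the Perron–Frobenius theorem we may take $u>0$.

Put $c_{\eta\eta'}=m(\eta)m(\eta')/(m(\eta)+m(\eta'))$ on edges. The eigenvalue equation reads
$$\sum_{\eta'}c_{\eta\eta'}\bigl(u(\eta)-u(\eta')\bigr)=(E_0-U(\eta))\,m(\eta)u(\eta).$$
Dividing by $u(\eta)$ and summing over $\eta$, we get
$$\sum_{\rm edges}c_{\eta\eta'}\Bigl(\frac{u(\eta')}{u(\eta)}+\frac{u(\eta)}{u(\eta')}-2\Bigr)\le\sum_\eta m(\eta).$$
It remains to use (7.1), the inequality $t+1/t-2\ge\log^2t$, and $2c_{\eta\eta'}\ge\min(m(\eta),m(\eta'))$. ∎

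Let $\nu$ be the number of on sites, and $M=2^n\lfloor\ell_0/16\rfloor$.

**7.3 Proposition.** In the ground state, $\mathbb P(\nu\ge M/2)\ge\exp(-2^{n/2}n^C)$.

*Proof.* For $0\le h\le h_*$ put
$$f(h,\xi)=\min\Bigl(2^n,\ \log^+\frac{u(0)}{u(\eta_{h,\xi})}\Bigr)$$
if $\eta_{h,\xi}$ is admissible, and $f(h,\xi)=2^n$ otherwise. We estimate $\mathcal E(f)$.

A move at $y$, in the sense of Sect. 6, changes $\eta_{h,\xi}$ only at $y$, and by at most $1$. The pairs that are mapped onto a given edge $\{\eta,\eta'\}$ have total weight at most $\min(m(\eta),m(\eta'))$. By 7.2, the pairs with both members admissible contribute at most $n^C$.

If $\eta_{h,\xi}$ is not admissible, some wire of level $0$ carries fewer than $\ell_0/4$ ones. By Hoeffding's inequality this has probability at most $2^ne^{-\ell_0/8}\le e^{-n^2}$. So the remaining pairs contribute at most $4^n(h_*+1)(|\mathcal T|+1)e^{-n^2}\le1$.

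Thus $\mathcal E(f)\le n^C$. Since $f_0=0$, Prop. 6.6 gives $\mathbb Ef_{h_*}\le J$, where $J=2^{n/2}n^C$ and $4J<2^n$. By Markov's inequality, with $\pi$-probability at least $3/4$ the function $\eta=\eta_{h_*,\xi}$ is admissible and $u(\eta)\ge u(0)e^{-4J}$.

Consider the first $\lfloor\ell_0/16\rfloor$ sites of each wire of level $0$, which makes $M$ sites in all. For each of them the sum of $\xi$ along the path from $o$ has mean at most $n^2+\ell_0/32\le h_*/4$. So each is off in $\eta_{h_*,\xi}$ with probability at most $1/4$. Hence at least $M/2$ of them are on, with probability at least $1/2$.

Consequently, the admissible $\eta$ with $\nu\ge M/2$ and $u(\eta)\ge u(0)e^{-4J}$ have total weight $\sum m(\eta)\ge1/4$. Their probability in the ground state is $\sum m(\eta)u(\eta)^2\ge e^{-8J}/6$. ∎

*Proof of Theorem 1.5.* Take the least $n$ such that $M\ge8x$. Then $M\le Cx$, so the tree fits into $B$ when $N/x$ is large enough.

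Sites of $B\setminus\mathcal T$ get the same three states and the term $\mathbf 1\{y\text{ on}\}$. In addition, every site of $B$ gets a qubit with the term $(1-\sigma^1_y)/2$, where $\sigma^1,\sigma^3$ are Pauli matrices. Divide the total Hamiltonian by $4$ and subtract its ground energy. We obtain a gapped system with $q=6$, $r=1$, $\gamma=1/6$.

Let $X_y=\frac12(\mathbf 1\{y\text{ on}\}+\sigma_y^3)$. In the ground state the $\sigma_y^3$ are independent random signs, independent of $\nu$. Hence $V\ge N/4$.

As in (2.3), $\operatorname{Var}\nu\le C|\mathcal T|\le CM$. Since $\mathbb P(\nu=0)\ge2/3$, it follows that $\langle\nu\rangle\le C\sqrt M\le M/4$. Therefore $S\ge M/8\ge x$ whenever $\nu\ge M/2$ and $\sum\sigma^3_y\ge0$. By 7.3,
$$\mathbb P(S\ge x)\ge\tfrac12\exp(-2^{n/2}n^C).$$
Finally, $2^n\le M\le Cx$. ∎

*Proof of Corollary 1.6.* All these systems satisfy $V\le C'N$ with a single constant $C'$. For (a) take $x=c\sqrt{C'N}$. Then
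$$\sqrt x\log^Cx=O(N^{1/3}\log^{3C/2}N)=o(c^2).$$
For (b) take $x=N/C$; the matching upper bound is given by Theorem 1.4. For the systems of (b),
$$\log\langle e^{\lambda S}\rangle\ge\lambda N/C-\sqrt N\log^CN,$$
which gives (c). ∎
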